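\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{url}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Kt}{\mathcal{K}b^t_J}
\newcommand{\Kc}{\mathcal{K}b^c_J}
\newcommand{\Cpf}{$\mathcal{C}^\infty$-pure-and-full}
\newcommand{\Cf}{$\mathcal{C}^\infty$-full}
\newcommand{\Cp}{$\mathcal{C}^\infty$-pure}

\title{On the comparison of semi-K\"ahler cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the comparison theorem of D. Angella and A. Tomassini for the cones of a
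compact semi-K\"ahler manifold is false as stated: both of its equalities fail in every
dimension $2n\geq4$. We then give a short proof of a corrected statement, whose additional
hypothesis is also necessary.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
On a compact almost-complex manifold $(M,J)$ of dimension $2n\geq4$, call a real
$(2n-2)$-form \emph{positive} if it restricts to a positive volume form on each complex
hyperplane of each tangent space. The classes of the closed positive forms make up a cone
$\Kt\subseteq H^{2n-2}_{dR}(M;\R)$. Those of the closed positive forms of type $(n-1,n-1)$
make up a subcone $\Kc$; the latter forms are the $(n-1)$-th powers of the semi-K\"ahler
forms, see \cite{michelsohn}. Throughout this note,
$$ H^+ \;:=\; H^{(n-1,n-1)}_J(M)_\R\;,\qquad H^- \;:=\; H^{(n,n-2),(n-2,n)}_J(M)_\R $$
denote the subspaces of $H^{2n-2}_{dR}(M;\R)$ represented by closed forms of the indicated
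types.

For $n=2$, these are the tamed and the compatible symplectic cones of T.-J. Li and W. Zhang
\cite{li-zhang}. Adapting their argument, which rests on D. Sullivan's structure cycles
\cite{sullivan}, D. Angella and A. Tomassini stated in
\cite[Theorem 2.9]{angella-tomassini} that the conditions $\Kc\neq\varnothing$ and
$0\notin\Kt$ imply
\begin{equation}\label{eq:1}
\Kt\cap H^+ \;=\; \Kc
\end{equation}
and
\begin{equation}\label{eq:2}
\Kc+H^- \;\subseteq\; \Kt\;,
\end{equation}
and that, when $H^++H^-=H^{2n-2}_{dR}(M;\R)$, they also imply
\begin{equation}\label{eq:3}
\Kc+H^- \;=\; \Kt\;.
\end{equation}

Our aim was a simpler proof of this theorem. \emph{No proof at full strength exists, because
\eqref{eq:1} and \eqref{eq:3} are false under these hypotheses.} In \S\ref{sec:examples}, we
obtain the following by a direct computation.

\medskip
\noindent{\bfseries Theorem \ref{thm:false}.} {\itshape For each $n\geq2$, the manifold
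$\T^4\times\CP^{n-2}$ has an almost-K\"ahler structure $J$ with $\Kc\neq\varnothing$,
$0\notin\Kt$, $H^+=H^{2n-2}_{dR}$ and $H^-=\{0\}$, for which $\Kc\neq\Kt$. Hence both
\eqref{eq:1} and \eqref{eq:3} fail.}
\medskip

\noindent We also show that \eqref{eq:1} can fail for a left-invariant structure on a
$6$-dimensional nilmanifold.

In \S\ref{sec:cones}, we repair the statement. Call a current \emph{weakly closed} if it
vanishes on those exact forms that have type $(n-1,n-1)$, and consider the condition
\begin{equation}\tag{$*$}\label{eq:star}
\text{each weakly closed positive current agrees on $H^+$ with a closed positive current.}
\end{equation}

\medskip
\noindent{\bfseries Theorem \ref{thm:true}.} {\itshape The inclusion \eqref{eq:2} holds on
every compact almost-complex manifold. If $\Kc\neq\varnothing$, then:
\begin{enumerate}
\item[(i)] \eqref{eq:1} is equivalent to \eqref{eq:star};
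\item[(ii)] when $H^++H^-=H^{2n-2}_{dR}(M;\R)$, \eqref{eq:star} implies \eqref{eq:3};
\item[(iii)] when $H^+\cap H^-=\{0\}$, \eqref{eq:3} implies \eqref{eq:star}.
\end{enumerate}}
\medskip

\noindent The only tool is the Hahn-Banach theorem, applied to smooth forms. We need neither
Sullivan's theorems, nor the compactness of cones of currents, nor the duality isomorphism of
\cite{li-zhang}, and the assumption $0\notin\Kt$ disappears. Remark \ref{rem:gap} locates the
error in the original proof.

In \S\ref{sec:integrable}, we discuss two classes of complex manifolds on which the original
statement is correct. We do not know whether it is correct for every integrable $J$.

The closest earlier work is OpenAI's preprint \cite{openai} on four-manifolds. According to
the notice describing its revision of October 6, 2026, that version restricts the cone-sum
equality of \cite{li-zhang} to the case $\dim H^-=b^+-1$ and gives an example of strict
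inclusion on $\T^4$. We have not seen that example, which may well resemble ours, and we
claim no priority for $n=2$. Almost-complex structures that share a metric with an integrable
one, as ours on $\T^4$ do, were studied by T. Dr\u{a}ghici, T.-J. Li and W. Zhang
\cite{draghici-li-zhang}. The separation method is due to D. Sullivan \cite{sullivan} and to
R. Harvey and H.~B. Lawson \cite{harvey-lawson}; A. Lamari \cite{lamari} used it within a
fixed class. For integrable $J$, it is known from M. Toma \cite{toma} and from J. Fu and
J. Xiao \cite[\S3]{fu-xiao} that balanced classes are detected by
$\partial\overline\partial$-closed positive currents, and Proposition \ref{prop:dual}(ii) is
an almost-complex analogue of this fact.

\section{Positive forms and counterexamples}\label{sec:examples}
Let $(M,J)$ be a compact almost-complex manifold of dimension $2n\geq4$, oriented by $J$. We
write $\pi$ for the projection of real $(2n-2)$-forms onto type $(n-1,n-1)$, and also for the
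projection of real $2$-forms onto type $(1,1)$. A $2$-form $\beta$ \emph{tames} $J$ if
$\beta(v,Jv)>0$ for all $v\neq0$, that is, if $\pi\beta$ is positive-definite. The structure
$J$ is \emph{almost-K\"ahler} if a closed $(1,1)$-form tames it. In the terminology of
\cite{li-zhang, angella-tomassini}, $J$ is \emph{\Cp} at the $(2n-2)$-th stage if
$H^+\cap H^-=\{0\}$, and \emph{\Cf} at that stage if $H^++H^-=H^{2n-2}_{dR}(M;\R)$.

\begin{lemma}\label{lemma:linear}
Let $\Phi$ be a real $(2n-2)$-form and let $\beta$, $\gamma$ be real $2$-forms.
\begin{enumerate}
\item[(i)] $\Phi$ is positive if and only if $\pi\Phi$ is positive.
\item[(ii)] If $\beta$ tames $J$, then $\beta^{n-1}$ is positive.
\item[(iii)] Let $\Phi$ be positive, and let $\pi\gamma$ be semi-positive and not identically
zero. If $\Phi=\pi\Phi$ or $\gamma=\pi\gamma$, then $\int_M\Phi\wedge\gamma>0$.
\end{enumerate}
\end{lemma}

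\begin{proof}
(i) Forms of type $(n,n-2)$ or $(n-2,n)$ restrict to zero on complex hyperplanes.

(ii) On a complex hyperplane, the segment from $\beta$ to a positive-definite $(1,1)$-form
consists of taming, hence non-degenerate, forms. The sign of the top power is constant along
it.

(iii) By type, $\Phi\wedge\gamma=\Phi\wedge\pi\gamma$ in both cases. At a point, write
$\pi\gamma=\sum_j\lambda_j\,\im\varphi^j\wedge\bar\varphi^j$ with $\lambda_j\geq0$ and
$\{\varphi^j\}_j$ a basis of $(1,0)$-forms. Each
$\Phi\wedge\im\varphi^j\wedge\bar\varphi^j$ is a positive volume form, since $\Phi$ is
positive on $\ker\varphi^j$.
\end{proof}

\begin{lemma}\label{lemma:test}
\begin{enumerate}
\item[(i)] If $J$ is almost-K\"ahler, then $\Kc\neq\varnothing$ and $0\notin\Kt$.
\item[(ii)] Let $\gamma$ be a closed $2$-form with $\pi\gamma$ semi-positive and not
identically zero. If $\Phi$ is a closed $(2n-2)$-form with $\Phi\wedge\gamma=0$, then
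$[\Phi]\notin\Kc$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For an almost-K\"ahler form $\omega$, we have $[\omega^{n-1}]\in\Kc$. Every positive
$\Phi$ satisfies $\int_M\Phi\wedge\omega>0$, so it is not exact.

(ii) A positive $(n-1,n-1)$-form $\Omega\in[\Phi]$ would give
$0<\int_M\Omega\wedge\gamma=\int_M\Phi\wedge\gamma=0$.
\end{proof}

The idea of the first example is that, in dimension four, two taming forms can have zero
product, while a taming form and a compatible form cannot.

\begin{ex}\label{ex:torus}{\em Two taming forms with zero product.}
On the flat torus $\T^4=(\R/2\pi\Z)^4$, with coordinates $x^0,\ldots,x^3$, take the self-dual
and anti-self-dual forms
$$ \omega_j \;:=\; \de x^0\wedge\de x^j+\de x^k\wedge\de x^\ell\;,\qquad
   \eta_j \;:=\; \de x^0\wedge\de x^j-\de x^k\wedge\de x^\ell\;, $$
where $(j,k,\ell)$ runs over the cyclic permutations of $(1,2,3)$. For a smooth map
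$u\colon\T^4\to\mathbb{S}^2\subset\R^3$, the form $F:=\sum_ju_j\,\omega_j$ is the fundamental
form of an orthogonal almost-complex structure $J$, and:
\begin{itemize}
\item the real $(1,1)$-forms are spanned pointwise by $F,\eta_1,\eta_2,\eta_3$, and
$\pi\omega_j=u_j\,F$;
\item $F+\sum_jb_j\,\eta_j$ is positive-definite if and only if $|b|<1$.
\end{itemize}
Indeed, $\mathrm{SO}(4)$ rotates the two triples independently, so it is enough to check this
for $u=(1,0,0)$ and $b=(|b|,0,0)$, where $J$ is the standard structure.

Fix $0<t<\frac{\pi}{4}$, put $c:=\cos t$ and $s:=\sin t$, so that $0<s<c$, and choose
$$ u \;:=\; \left(c,\;s\cos x^0,\;s\sin x^0\right)\;. $$
For every function $f=f(x^0)$, the form
$$ \alpha_f \;:=\; f\,\Big(F+\sum_ju_j\,\eta_j\Big)\;=\;2f\,\de x^0\wedge\sum_ju_j\,\de x^j $$
is of type $(1,1)$ by the first expression and closed by the second. In particular,
$$ \omega \;:=\; \alpha_1-c\,\eta_1 \;=\; F+u_2\,\eta_2+u_3\,\eta_3 $$
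is an almost-K\"ahler form, since $u_2^2+u_3^2=s^2<1$.

The class of $\alpha_f$ is found by averaging its coefficients over $x^0$:
$$ [\alpha_1]=c\,[\omega_1+\eta_1]\;,\qquad
   [\alpha_{\cos x^0}]=\tfrac s2\,[\omega_2+\eta_2]\;,\qquad
   [\alpha_{\sin x^0}]=\tfrac s2\,[\omega_3+\eta_3]\;. $$
Together with the $[\eta_j]$, these span $H^2_{dR}(\T^4;\R)$. So every class of degree $2$ has
a representative of type $(1,1)$.

Finally, the closed forms $\beta:=\omega_1+\omega_2$ and $\gamma:=\omega_1-\omega_2$ satisfy
$$ \pi\beta=(c+s\cos x^0)\,F\;,\qquad \pi\gamma=(c-s\cos x^0)\,F\;,\qquad
   \beta\wedge\gamma=\omega_1^2-\omega_2^2=0\;. $$
Since $s<c$, both of them tame $J$.
\end{ex}

\begin{thm}\label{thm:false}
For each $n\geq2$, the manifold $\T^4\times\CP^{n-2}$ has an almost-K\"ahler structure $J$
with $\Kc\neq\varnothing$, $0\notin\Kt$, $H^+=H^{2n-2}_{dR}$ and $H^-=\{0\}$, for which
$\Kc\neq\Kt$. Hence both \eqref{eq:1} and \eqref{eq:3} fail.
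\end{thm}

\begin{proof}
Give $M:=\T^4\times\CP^{n-2}$ the product of the structure of Example \ref{ex:torus} with the
standard one. Let $h$ be the Fubini-Study form, with $h=0$ if $n=2$; we omit pull-backs from
the notation. The form $\omega+h$ is almost-K\"ahler, so $\Kc\neq\varnothing$ and
$0\notin\Kt$ by Lemma \ref{lemma:test}(i).

On each factor, every class of even degree $2p$ has a representative of type $(p,p)$. By the
K\"unneth formula, the same is true on $M$. Taking $p=n-1$ gives $H^+=H^{2n-2}_{dR}(M;\R)$.
Taking $p=1$ shows that $H^-$ pairs trivially with $H^2_{dR}(M;\R)$, so $H^-=\{0\}$ by
Poincar\'e duality. Each of \eqref{eq:1} and \eqref{eq:3} thus reduces to $\Kt=\Kc$.

Let $\Phi:=(\beta+h)^{n-1}$. Since $\beta+h$ is closed and tames $J$, we have $[\Phi]\in\Kt$.
Since $h^{n-1}=0$, the form $\Phi$ is divisible by $\beta$, and so $\Phi\wedge\gamma=0$. On
$M$, the form $\pi\gamma$ is semi-positive and non-zero. Lemma \ref{lemma:test}(ii) gives
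$[\Phi]\notin\Kc$.
\end{proof}

As $t\to0$, these structures converge smoothly to a K\"ahler one. The next example shows a
second way in which \eqref{eq:1} can fail, namely through a non-zero class in $H^+\cap H^-$.

\begin{ex}\label{ex:nil}{\em The equality \eqref{eq:1} can fail for a left-invariant
structure.}
Let $M$ be the product of the Kodaira-Thurston manifold with $\T^2$. It has an invariant
coframe $e^1,\ldots,e^6$ with $\de e^4=e^{13}$ and $\de e^j=0$ for $j\neq4$, where $e^{13}$
stands for $e^1\wedge e^3$, and so on. Define $J$ by the $(1,0)$-forms $e^1+\im e^2$,
$e^3+\im e^4$, $e^5+\im e^6$. Then $\omega:=e^{12}+e^{34}+e^{56}$ is almost-K\"ahler. The
forms
$$ \Psi \;:=\; e^{12}\wedge\left(e^{35}+e^{46}\right)\;,\qquad
   \Theta \;:=\; e^{12}\wedge\left(e^{35}-e^{46}\right) $$
are closed, of type $(2,2)$ and $(3,1)+(1,3)$ respectively, and $\Psi+\Theta=2\,\de e^{245}$.
By Lemma \ref{lemma:linear}(i),
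$$ \left[\omega^2+6\,\Psi\right] \;=\; \left[\omega^2-6\,\Theta\right] \;\in\; \Kt\cap H^+\;. $$
The closed form $\gamma:=\omega+e^{35}$ tames $J$, because
$\pi\gamma=\omega+\frac12(e^{35}+e^{46})$ has eigenvalues $1,\frac12,\frac32$ with respect to
$\omega$. Moreover, $\omega^2\wedge\gamma=6\,e^{123456}$ and
$\Psi\wedge\gamma=-e^{123456}$. Lemma \ref{lemma:test}(ii) gives
$[\omega^2+6\,\Psi]\notin\Kc$.
\end{ex}

\section{The corrected comparison of the cones}\label{sec:cones}
Let $V$ be the Fr\'echet space of smooth real $(n-1,n-1)$-forms on $M$, and let
$P\subseteq V$ be the cone of the positive ones. It is convex and non-empty, and it is open
because $M$ is compact. Let $Z\subseteq V$ be the subspace of closed forms, and let $B$ be the
space of all exact real $(2n-2)$-forms. Thus $H^+=Z/(B\cap V)$.

\begin{defi}
A \emph{positive current} (of bi-dimension $(n-1,n-1)$) is a continuous linear functional $T$
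on $V$ with $T\geq0$ on $P$. It acts on arbitrary $(2n-2)$-forms through $\pi$. It is
\emph{closed} if it vanishes on $\pi B$, and \emph{weakly closed} if it vanishes on the
subspace $B\cap V$ of $\pi B$.
\end{defi}

A closed current defines a functional on $H^{2n-2}_{dR}(M;\R)$, and a weakly closed current
defines one on $H^+$. Since $P$ is open, a non-zero positive current is strictly positive on
$P$.

\begin{lemma}\label{lemma:separation}
Let $\Psi\in V$ and let $W\subseteq V$ be a linear subspace. Then $\Psi+W$ is disjoint from
$P$ if and only if some non-zero positive current $T$ vanishes on $W$ and has $T(\Psi)\leq0$.
\end{lemma}

\begin{proof}
Such a $T$ is positive on $P$ and non-positive on $\Psi+W$, so the two sets are disjoint.
Conversely, suppose they are disjoint. Both are convex and $P$ is open, so the Hahn-Banach
theorem gives a continuous linear functional $T$ with
$$ T(\Psi+w)\;<\;T(\Omega)\qquad\text{for all } w\in W,\ \Omega\in P\;. $$
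In particular, $T\neq0$. Rescaling $w$ shows that $T$ vanishes on $W$. Replacing $\Omega$ by
$r\,\Omega$, we get $T(\Omega)\geq0$ as $r\to+\infty$, and $T(\Psi)\leq0$ as $r\to0^+$.
\end{proof}

The two cones correspond to two different choices of $W$. The first statement below is
essentially \cite[Theorem I.7]{sullivan}.

\begin{prop}\label{prop:dual}
\begin{enumerate}
\item[(i)] A class $e\in H^{2n-2}_{dR}(M;\R)$ lies in $\Kt$ if and only if $T(e)>0$ for every
non-zero closed positive current $T$.
\item[(ii)] A class $e\in H^+$ lies in $\Kc$ if and only if $T(e)>0$ for every non-zero weakly
closed positive current $T$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lemma:linear}(i), $[\Phi]\in\Kt$ means that $\pi\Phi+\pi B$ meets $P$. For
$\Psi\in Z$, $[\Psi]\in\Kc$ means that $\Psi+(B\cap V)$ meets $P$. Apply Lemma
\ref{lemma:separation}.
\end{proof}

\begin{rem}\label{rem:gap}
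In \cite[Theorem 2.7]{angella-tomassini}, statement (ii) is asserted with closed currents in
place of weakly closed ones. The proof takes a class $e\in H^+$ that is positive on the
non-zero closed positive currents, and considers its kernel in the closure of the space of
$(n-1,n-1)$-components of closed currents. It then claims that this kernel contains no
non-zero positive current. But a positive component of a closed current need not be closed.
In the proof of Theorem \ref{thm:false}, the current $\int_M\,\cdot\wedge\pi\gamma$ is such a
component, and it lies in the kernel of $e=[\Phi]$. The case $n=2$ of Theorem
\ref{thm:false} also contradicts \cite[Theorem 1.1]{li-zhang}.
\end{rem}

We now come to the corrected statement.

\begin{thm}\label{thm:true}
The inclusion \eqref{eq:2} holds on every compact almost-complex manifold. If
$\Kc\neq\varnothing$, then:
\begin{enumerate}
\item[(i)] \eqref{eq:1} is equivalent to \eqref{eq:star};
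\item[(ii)] when $H^++H^-=H^{2n-2}_{dR}(M;\R)$, \eqref{eq:star} implies \eqref{eq:3};
\item[(iii)] when $H^+\cap H^-=\{0\}$, \eqref{eq:3} implies \eqref{eq:star}.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\Kc\subseteq\Kt\cap H^+$ by definition, and $\Kt+H^-=\Kt$ by Lemma
\ref{lemma:linear}(i). This gives \eqref{eq:2}. From now on, fix $\Omega\in Z\cap P$.

(i) Assume \eqref{eq:star}, and let $e\in\Kt\cap H^+$. Given a non-zero weakly closed positive
current $T$, choose a closed positive current $S$ that agrees with it on $H^+$. Then
$S(\Omega)=T(\Omega)>0$, so $S\neq0$ and $T(e)=S(e)>0$. By Proposition \ref{prop:dual}(ii),
$e\in\Kc$.

Conversely, assume \eqref{eq:1}. Let $T$ be a weakly closed positive current, which we may
take to be non-zero, and put
$$ W \;:=\; (Z\cap\ker T)+\pi B\;. $$
If $\Psi+\pi\,\de\alpha\in P$ with $\Psi\in Z$, then $[\Psi]\in\Kt\cap H^+=\Kc$, and so
$T(\Psi)>0$. Hence $W$ is disjoint from $P$. By Lemma \ref{lemma:separation}, some non-zero
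positive current $S$ vanishes on $W$; in particular, $S$ is closed. Rescale it so that
$S(\Omega)=T(\Omega)$. Then $S=T$ on $Z=\R\,\Omega\oplus(Z\cap\ker T)$.

(ii) Write $e\in\Kt$ as $e^++e^-$ with $e^\pm\in H^\pm$. Then $e^+=e-e^-$ lies in
$\Kt\cap H^+$, which equals $\Kc$ by (i).

(iii) Write $e\in\Kt\cap H^+$ as $k+e^-$ with $k\in\Kc$ and $e^-\in H^-$. Then
$e^-=e-k\in H^+\cap H^-=\{0\}$. So \eqref{eq:1} holds, and (i) applies.
\end{proof}

\section{The integrable case}\label{sec:integrable}
For the Iwasawa manifold and for $\eta\beta_5$, which are studied in
\cite{angella-tomassini}, the original conclusions hold and can be checked without currents.

\begin{ex}{\em Holomorphically parallelizable nilmanifolds satisfy \eqref{eq:1} and
\eqref{eq:3}.}
Let $M=\Gamma\backslash G$ be a compact quotient of a simply-connected complex nilpotent Lie
group. Averaging over $M$, as in \cite{belgun}, projects forms onto left-invariant forms,
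commutes with $\de$ and $\pi$, and preserves positivity. It also preserves cohomology
classes, since every class has an invariant representative by K. Nomizu's theorem
\cite{nomizu}.

The differential maps invariant $(p,0)$-forms to $(p+1,0)$-forms, and it vanishes on them for
$p\geq n-1$ by unimodularity. Therefore, on invariant forms,
$$ \de\wedge^{n-1,n-1}=\{0\}\;,\qquad \de\wedge^{n-1,n-2}\subseteq\wedge^{n-1,n-1}\;,\qquad
   \de\wedge^{n,n-3}\subseteq\wedge^{n,n-2}\;. $$
The first relation gives $\Kc\neq\varnothing$ and $H^++H^-=H^{2n-2}_{dR}(M;\R)$. The other two
show that $\pi\,\de\alpha$ is exact for every invariant real $(2n-3)$-form $\alpha$.

A class $e\in\Kt\cap H^+$ has a positive representative $\Psi+\de\alpha$ with $\Psi\in Z$.
After averaging, $\Psi$ and $\alpha$ are invariant. Then $\Psi+\pi\,\de\alpha$ is a positive
representative of $e$ of type $(n-1,n-1)$. This proves \eqref{eq:1}, and \eqref{eq:3} follows
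from Theorem \ref{thm:true}.
\end{ex}

\begin{rem}
On compact K\"ahler manifolds, the original statement follows from much deeper results, which
are not used above. V. Tosatti's preprint \cite{tosatti} proves that the pseudoeffective and
the movable cones are dual. By \cite[Appendix]{fu-xiao}, the dual of the pseudoeffective cone
is then the closure of $\Kc$. The set $\Kt\cap H^+$ is open in $H^+$ and lies in this dual,
and $\Kc$ is convex and open in $H^+$; this gives \eqref{eq:1}. The Hodge decomposition and
Theorem \ref{thm:true} then give \eqref{eq:3}.

For general balanced manifolds, I. Chiose, R. R\u{a}sdeaconu and I. \c{S}uvaina
\cite{chiose-rasdeaconu-suvaina} found twistor spaces with Gauduchon classes in Aeppli
cohomology that contain no balanced metric. Their obstruction is the absence of any closed
representative of type $(n-1,n-1)$, so it does not apply to classes in $H^+$. Whether
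\eqref{eq:star} holds on every compact balanced manifold is left open here.
\end{rem}

\end{document}
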